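\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\morse}{\operatorname{morse}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{\bf A degree-counting formula for the constant $Q$-curvature problem when the Paneitz operator has a kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

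\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[
Pu+Q=\bar Qe^{nu}
\]
for conformal metrics of constant $Q$-curvature on a closed manifold of even dimension $n$. The classical existence theorems assume that the kernel of the Paneitz operator $P$, or of its higher-dimensional analogue, consists of the constants. We drop this assumption. Outside a set of resonant data we prove compactness, and we express the Leray--Schauder degree through the Euler characteristics of configuration spaces cut out by the kernel. When the total $Q$-curvature is smaller than that of the round sphere, we obtain a necessary and sufficient condition for solvability. We also show that this condition can fail: for every closed hyperbolic surface $\Sigma$, some conformal class on $S^2\times\Sigma$ contains no metric of constant $Q$-curvature. The degree count follows the scheme that Ahmedou, Hu and Wang used for a Keller--Segel equation on surfaces with boundary.
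\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of even dimension $n\ge4$. Let $P$ be its critical GJMS operator and $Q$ its $Q$-curvature \cite{GJMS,Bra,GZ}. The metric $e^{2u}g$ has $Q$-curvature $e^{-nu}(Q+Pu)$. Conformal metrics of constant $Q$-curvature therefore correspond to solutions of
\begin{equation}\label{main}
Pu+Q=\bar Qe^{nu}\quad\text{in }M,\qquad \bar Q\in\R .
\end{equation}
The operator $P$ is self-adjoint, annihilates constants, and equals $(-\Delta)^{n/2}$ up to terms of order at most $n-2$. For $n=4$ it is the Paneitz operator, and
\begin{equation}\label{four}
Pu=\Delta^2u-\dv\Big(\big(\tfrac23R_g\,g-2\,\mathrm{Ric}\big)\nabla u\Big),\qquad
Q=-\tfrac16\big(\Delta R_g-R_g^2+3|\mathrm{Ric}|^2\big).
\end{equation}
Put $\Lambda_n=(n-1)!\,|S^n|$. The number $\rho=\Lambda_n^{-1}\int_MQ\,dv_g$ is a conformal invariant, equal to $1$ on the round sphere.

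The solvability of \eqref{main} is the analogue of the uniformization theorem for surfaces. Chang and Yang \cite{CY} proved it for $n=4$ when $P\ge0$, $\ker P=\R$ and $\rho<1$. Brendle \cite{Bre} treated all even dimensions under the same hypotheses. Djadli and Malchiodi \cite{DM}, and then Ndiaye \cite{Nd} in higher dimensions, needed only
\[
\ker P=\R\qquad\text{and}\qquad\rho\notin\N .
\]
Under these two assumptions and for $n=4$, compactness was proved in \cite{Ma1,DR} and the degree was computed by Malchiodi \cite{Ma2}. Criteria for integer $\rho$, again with $\ker P=\R$, are given in \cite{AN}.

Much less is known when the kernel is larger. This happens already on the product of a round sphere and a hyperbolic surface \cite{ES}. Gover \cite{Go} observed that a larger kernel imposes a necessary condition on the conformal class; see also \cite{CGJP}. To our knowledge it has remained open whether this condition can fail, whether it is sufficient, and what replaces the condition $\rho\notin\N$. We address these three questions.

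The space $N=\ker P$ and the functional
\[
q\in N^*,\qquad q(\vp)=\Lambda_n^{-1}\int_MQ\vp\,dv_g,
\]
are conformally invariant, and $q(1)=\rho$. For $x\in M$ let $\ev(x)\in N^*$ be evaluation at $x$. Set
\[
\cC=\{p\in N^*:\ p(\vp)>0\text{ for every }\vp\in N\setminus\{0\}\text{ with }\vp\ge0\}.
\]
This is the interior of the convex cone generated by $\ev(M)$. Testing \eqref{main} against $N$ gives Gover's condition:
\begin{equation}\label{gover}
q\in\cC\ \text{ if }\rho>0,\qquad q=0\ \text{ if }\rho=0,\qquad -q\in\cC\ \text{ if }\rho<0 .
\end{equation}

To define the degree, let $\rho\ne0$ and $s=\sgn\rho$. Identify $N^*$ with $N$ by the $L^2$ product, and let $\Pi$ be the orthogonal projection onto $N$. Let $G$ be the inverse of $P/(n\Lambda_n)$ on $N^\perp$, extended by zero on $N$, and put $\psi_0=-GQ/\Lambda_n$. The map
\[
\cT(f,\theta)=\big(f-e^{sGf+\psi_0+\theta},\ \Pi f-sq\big),\qquad (f,\theta)\in C(M)\times N,
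\]
is a compact perturbation of the identity. It vanishes exactly when $f$ is smooth and positive, $f^{2/n}g$ has $Q$-curvature $s\Lambda_n$, and $\theta=\Pi\log f$. When its zero set is bounded, we denote by $d$ its Leray--Schauder degree on a large ball.

Let $\rho>0$. We call $q$ \emph{resonant} if there are $\vp\in N\setminus\{0\}$ with $\vp\le0$, an integer $m\ge0$, and critical points $x_1,\dots,x_m$ of $\vp$, not necessarily distinct, such that
\begin{equation}\label{res}
p=q-\sum_{i=1}^m\ev(x_i)\quad\text{satisfies}\quad p\in\overline\cC,\quad p(\vp)=0 .
\end{equation}
If $N=\R$, this says that $\rho\in\N$. In general, for each $\rho\notin\N$, the resonant functionals form a closed null subset of the hyperplane $\{q(1)=\rho\}$; see Lemma~\ref{A3}. Finally, let
\[
U_m=\Big\{\xi\in M^m:\ \xi_i\ne\xi_j\text{ for }i\ne j,\quad q-\sum_{i=1}^m\ev(\xi_i)\in\cC\Big\}.
\]
Thus $U_0$ is a point if $q\in\cC$ and is empty otherwise. Also $U_m$ is empty for $m\ge\rho$.

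\begin{thm}\label{thm:degree}
Suppose that $\rho>0$ and that $q$ is not resonant. Then the zero set of $\cT$ is compact, each $U_m$ has the homotopy type of a finite complex, and
\begin{equation}\label{formula}
d=\sum_{0\le m<\rho}\frac{(-1)^m}{m!}\,\chi(U_m).
\end{equation}
In particular, \eqref{main} has a solution whenever this sum is not zero.
\end{thm}

For $N=\R$, formula \eqref{formula} becomes $\sum_{m<\rho}(-1)^m\binom{\chi(M)}m$. Up to an overall sign that depends on the normalization of the degree, this is the formula of \cite{Ma2}. Below the first critical level we obtain a complete answer.

\begin{thm}\label{thm:iff}
Let $\rho<1$. The conformal class of $g$ contains a metric of constant $Q$-curvature if and only if \eqref{gover} holds.
\end{thm}

No assumption is made here on the kernel or the sign of $P$. For $n=4$ the Chern--Gauss--Bonnet formula gives $\rho\le\chi(M)/2$. So Theorem~\ref{thm:iff} decides the problem for every conformal class on a four-manifold with $\chi(M)\le1$. For larger $\rho$, we have the following explicit cases of \eqref{formula}.

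\begin{cor}\label{cor}
Let $\rho>0$.
\begin{itemize}
\item[(i)] If $q\in\cC$ and $q-\ev(x)\notin\overline\cC$ for all $x\in M$, then $d=1$ and \eqref{main} is solvable.
\item[(ii)] Suppose that $q$ is not resonant and that $N$ is spanned by $1$ and a Morse function $\vp$. Expand
\[
\prod_{z:\,d\vp(z)=0}\big(1-x\,t^{\vp(z)}\big)^{(-1)^{\morse(\vp,z)}}=\sum_{m,\alpha}c_{m,\alpha}\,x^mt^\alpha .
\]
Then $d$ is the sum of the $c_{m,\alpha}$ with $(\rho-m)\min\vp<q(\vp)-\alpha<(\rho-m)\max\vp$.
\end{itemize}
\end{cor}

Degree counting for mean field equations goes back to Y.~Y.~Li \cite{Li} and Chen and Lin \cite{CL}. We follow the form that it takes in the work of Ahmedou, Hu and Wang \cite{AHW}. They sort the bubbling solutions of a Neumann problem by their concentration points, and count each family by applying the Poincar\'e--Hopf theorem to a Kirchhoff--Routh function. Families with points on the boundary of the surface contribute nothing, because that boundary has Euler characteristic zero.

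Our manifold is closed, but the kernel confines the concentration points to $U_m$, and this creates a boundary in the configuration space. That boundary is odd-dimensional along every diagonal, and it too contributes nothing (Lemma~\ref{PH}).

Two further steps are needed. First, the component $\theta\in N$ of a solution can diverge, so mass quantization has to be proved for weights with unbounded logarithmic gradient. Second, instead of crossing the resonant set, we deform the constraint $\Pi f=q$ so that all solutions bubble while $q$ stays fixed. We also interpolate between Green operators. This device appears in \cite{HWZ}, where the linear operator is assumed invertible on functions of mean zero.

Our last result shows that \eqref{gover} is a real restriction, so that uniformization by $Q$-curvature fails in general.

\begin{thm}\label{thm:example}
Let $\Sigma$ be a closed surface of curvature $-1$. There is a smooth metric on $S^2$ such that every metric conformal to the product metric on $S^2\times\Sigma$ has a $Q$-curvature that takes both signs.
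\end{thm}

We do not decide solvability when $\rho\ge1$, condition \eqref{gover} holds, and either $q$ is resonant or the sum \eqref{formula} vanishes.

Section~\ref{s2} contains the blow-up analysis and the a priori bounds. Section~\ref{s3} reduces the degree to a count of critical points on $U_m$. Theorems~\ref{thm:degree} and~\ref{thm:iff} and Corollary~\ref{cor} are proved in Section~\ref{s4}, and Theorem~\ref{thm:example} in Section~\ref{s5}. The appendix collects three auxiliary facts.

\section*{Notation}
\begin{itemize}
\item $\N=\{1,2,\dots\}$. The letters $C,c$ denote positive constants that may change from line to line.
\item $d(x,y)$ is the geodesic distance, and $B_r(x)$ is a geodesic ball.
\item $\|\cdot\|$ is the supremum norm on $N$.
\item A function $f$ is identified with the measure $f\,dv_g$, and $\delta_\xi=\sum_i\delta_{\xi_i}$.
\item $\|\mu\|_*=\sup\{\int\zeta\,d\mu:|\zeta|\le1,\ \mathrm{Lip}\,\zeta\le1\}$. This norm metrizes weak convergence of nonnegative measures.
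\item $\morse(F,\xi)$ is the Morse index of $F$ at $\xi$.
\end{itemize}

\section{Blow-up analysis}\label{s2}

\subsection{The Green's function and the cone}

Fix a symmetric function $\Gamma\ge0$ on $M\times M$ which is smooth off the diagonal and equals $-2n\log d(x,y)$ near it. By Lemma~\ref{A1}, the kernel of $G$ is $\Gamma+H$, where $y\mapsto H(\cdot,y)$ is continuous from $M$ to $C^1(M)$. We write $\Gamma f$ and $Hf$ for the corresponding integral operators.

Let $D$ be the convex hull of $\ev(M)$. It is a convex body in the hyperplane $\{y(1)=1\}$ of $N^*$. Let $dy$ be Lebesgue measure on $D$, or the unit mass if $D$ is a point. Define
\[
Z(\theta)=\int_De^{y(\theta)}dy,\qquad \Xi=\nabla Z,\qquad I(p)=\sup_{\theta\in N}\big(p(\theta)-Z(\theta)\big).
\]
Then $\Xi(\theta)(1)=Z(\theta)$, and $\Xi(\theta+c)=e^c\,\Xi(\theta)$ for constants $c$. By Lemma~\ref{A2}, $\Xi$ is a diffeomorphism from $N$ onto $\cC$, with inverse $\Theta=\nabla I$.

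\subsection{Two local estimates}

We consider continuous solutions of
\begin{equation}\label{int}
f=e^{\Gamma f+\psi},\qquad\int_Mf\le\rho_0,\qquad\psi\in C^1(M).
\end{equation}
Constants may depend on $\rho_0$, but not on $\psi$. The first estimate is a form of the Brezis--Merle inequality \cite{BM}.

\begin{lem}\label{BM}
If $r$ is small and $\int_{B_{2r}(x)}f\le\frac18$, then $\|f\|_{L^2(B_r(x))}\le r^{-C}\exp\big(\sup_{B_r(x)}\psi\big)$.
\end{lem}

\begin{proof}
Let $\nu$ be the restriction of $f$ to $B_{2r}(x)$, and let $\sigma\le\frac18$ be its mass. On $B_r(x)$ we have $\Gamma f\le\Gamma\nu+C|\log r|$. Jensen's inequality gives $e^{2\Gamma\nu}\le\sigma^{-1}\int e^{\Gamma(\cdot,y)/4}d\nu(y)$. Since $e^{\Gamma/4}\le Cd(\cdot,\cdot)^{-n/2}$, the right side has bounded integral.
\end{proof}

The second is a Pohozaev identity, in the symmetrized form familiar from chemotaxis \cite{SS}. For a smooth vector field $X$ put
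\[
\Gamma_X(x,y)=X(x)\cdot\nabla_x\Gamma(x,y)+X(y)\cdot\nabla_y\Gamma(x,y).
\]
Let $x,y$ be close, and let $\gamma$ be the unit speed geodesic joining them. By the first variation of length,
\begin{equation}\label{mean}
\Gamma_X(x,y)=-2n\cdot\big(\text{the mean of }\langle\nabla_{\gamma'}X,\gamma'\rangle\text{ along }\gamma\big).
\end{equation}
In particular $|\Gamma_X|\le C\|X\|_{C^1}$ on $M\times M$.

\begin{lem}\label{Poh}
Every solution of \eqref{int} satisfies
\begin{equation}\label{poh}
\int_M(\dv X+X\cdot\nabla\psi)f+\frac12\iint\Gamma_X(x,y)f(x)f(y)=0 .
\end{equation}
Let $0<2r'\le r$ be small. Let $\sigma$ and $\beta$ be the masses of $f$ in $B_{r'}(x_0)$ and in $B_{2r}(x_0)\setminus B_{r'}(x_0)$. Then
\begin{equation}\label{quant}
|\sigma(1-\sigma)|\le C\Big(\beta+\frac{r'}r+r\sup_{B_{2r}(x_0)}|\nabla\psi|\Big).
\end{equation}
\end{lem}

\begin{proof}
The function $f$ is $C^1$. Identity \eqref{poh} is $\int\dv(fX)=0$, symmetrized in $x$ and $y$.

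In normal coordinates at $x_0$ take $X=\eta(|x|/r)\,x$, where $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Then $\|X\|_{C^1}\le C$ and $|X|\le Cr$. On $B_{r'}$ we have $\dv X=n+O(r')$. By \eqref{mean}, $\Gamma_X=-2n+O(r')$ on $B_{r'}\times B_{r'}$. If $x\in B_{r'}$ and $y\notin B_{2r}$, then $\Gamma_X=O(r'/r)$. Terms with a point in the annulus are $O(\beta)$. So \eqref{poh} says that $n\sigma-n\sigma^2$ is bounded by the right side of \eqref{quant}.
\end{proof}

\subsection{Concentration of mass}

In the next two lemmas, $f_k$ solves \eqref{int} with $\psi=\psi_k$, and $f_k$ converges weakly to a measure $\mu$.

\begin{lem}\label{bdd}
\begin{itemize}
\item[(a)] If $\psi_k$ is bounded in $C^1$, then $f_k$ is bounded in $C(M)$.
\item[(b)] Suppose that $\eps_k\to0$ and $\psi_k-\log\eps_k\to\psi$ in $C^1$. Then $\mu=\delta_\xi$ for $m\ge0$ distinct points $\xi_i$, and
\[
\nabla\Big(\psi+\sum_{j\ne i}\Gamma(\cdot,\xi_j)\Big)(\xi_i)=0\qquad\text{for all }i .
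\]
\end{itemize}
\end{lem}

\begin{proof}
In both cases apply \eqref{quant} with $r'=r^2$. Let $k\to\infty$ and then $r\to0$. This shows that every atom of $\mu$ has mass $1$.

(a) If $x_0$ were an atom, then $\liminf f_k\ge c\,e^{\Gamma(\cdot,x_0)}$ pointwise. The right side is not integrable, which contradicts Fatou's lemma. So $\mu$ has no atoms. Lemma~\ref{BM} then bounds $f_k$ in $L^2(M)$, and hence $\Gamma f_k$ and $f_k$ are uniformly bounded.

(b) By Lemma~\ref{BM}, $f_k\to0$ in $L^2_{loc}$ away from the atoms. So $\mu=\delta_\xi$. Take $X$ supported near $\xi_i$, with $X(\xi_i)$ arbitrary and $\nabla X(\xi_i)=0$. By \eqref{mean}, $\Gamma_X(x,y)\to0$ as $x,y\to\xi_i$. Passing to the limit in \eqref{poh} gives the claim.
\end{proof}

\begin{lem}\label{large}
Suppose that $T_k\to\infty$, that $|\nabla\psi_k|\le CT_k$, and that $\psi_k\le-cT_k$ on an open set $O$. Then $\mu|_O$ is a finite sum of unit Dirac masses, with repetitions allowed.
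\end{lem}

\begin{proof}
It suffices to work in a ball $B$ with $\overline B\subset O$ and $\mu(\partial B)=0$. Put $r_k=T_k^{-2}$. Consider the points $x\in B$ with $\int_{B_{2r_k}(x)}f_k>\frac18$, and choose among them a maximal $4r_k$-separated set $S_k$. It has at most $8\rho_0$ elements, and it stays away from $\partial B$ for large $k$.

The part of $B$ at distance more than $4r_k$ from $S_k$ is covered by $O(r_k^{-n})$ balls of radius $r_k$ to which Lemma~\ref{BM} applies. Its mass is therefore at most $T_k^Ce^{-cT_k}$, which tends to $0$.

Along a subsequence, $S_k$ splits into groups of diameter $O(r_k)$ whose mutual distances, divided by $r_k$, tend to infinity. Apply \eqref{quant} at a point of one group. Take for $r'$ a large fixed multiple of $r_k$. Take for $r$ the smaller of $T_k^{-3/2}$ and a quarter of the least distance between groups. The right side of \eqref{quant} tends to zero, and $\sigma>\frac18$. So the mass carried by each group tends to $1$.
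\end{proof}

\begin{rem}\label{local}
These proofs are local, and they are uniform over compact families of metrics. They apply equally to the kernel $-2n\log|x-y|$ on a Euclidean ball. Lemma~\ref{bdd} remains true if the right side of \eqref{int} is multiplied by a continuous function $a\ge0$, provided that $a$ is smooth and positive near each point with $\mu(\{x\})\ge\frac18$. Near such points $\log a$ is added to $\psi$. Elsewhere only Lemma~\ref{BM} is used, and it needs only an upper bound for $a$.
\end{rem}

\subsection{A priori bounds}

From now until the proof of Theorem~\ref{thm:iff}, we assume that $\rho>0$ and that $q$ is not resonant. Fix $\psi_1\in C^\infty(M)$. For $t\in[0,1]$ and $R\ge0$ consider the system
\begin{equation}\label{hom}
f=\exp\big(\Gamma f+(1-t)(Hf+\psi_0)+t\psi_1+\theta\big),\qquad\Pi f+R\,\Xi(\theta)=q .
\end{equation}
For $t=R=0$ this is $\cT(f,\theta)=0$. The term $R\,\Xi(\theta)$ acts as a reservoir, which absorbs the part of $q$ that is not carried by $f$.

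\begin{prop}\label{apriori}
On the set of all solutions of \eqref{hom}, $\|\theta+\log(1+R)\|$ is bounded independently of $t$ and $R$. When $R$ stays bounded, $f$ is bounded in $C(M)$.
\end{prop}

\begin{proof}
Evaluating the second equation at $1$ gives $\int f+RZ(\theta)=\rho$. So $f$ solves \eqref{int} with $\rho_0=\rho$, and $\psi-\theta$ is bounded in $C^1$. The second assertion follows from the first and Lemma~\ref{bdd}(a).

Suppose that $\tilde\theta_k=\theta_k+\log(1+R_k)$ satisfies $T_k=\|\tilde\theta_k\|\to\infty$. Along a subsequence, $\tilde\theta_k/T_k\to\vp\ne0$ and $f_k\rightharpoonup\mu$. Since $\Gamma\ge0$, Lemma~\ref{A2}(c) gives
\[
\rho\ge\frac{c}{1+R_k}\Big(\int_Me^{\tilde\theta_k}+R_kZ(\tilde\theta_k)\Big)\ge c\,T_k^{-C}e^{\max\tilde\theta_k}.
\]
Hence $\vp\le0$.

Now use \eqref{poh} with $X=\nabla\vp$ and divide by $T_k$. In the limit we get $\int|\nabla\vp|^2d\mu=0$. Since $\theta_k\le\tilde\theta_k$, Lemma~\ref{large} applies on each set $\{\vp<-c\}$. Therefore
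\[
\mu=\sum_{i=1}^m\delta_{x_i}+\mu_0,
\]
where the $x_i$ are critical points of $\vp$ and $\mu_0$ is supported in $\{\vp=0\}$.

By Lemma~\ref{A2}(d), $R_k\Xi(\theta_k)=\frac{R_k}{1+R_k}\Xi(\tilde\theta_k)$ tends to some $p'\in\overline\cC$ with $p'(\vp)=0$. Thus $p=q-\sum_i\ev(x_i)=\int\ev\,d\mu_0+p'$ satisfies \eqref{res}. This contradicts non-resonance.
\end{proof}

\section{Finite dimensional reduction}\label{s3}

\subsection{A Kirchhoff--Routh type function}

Let $1\le m<\rho$. Define $\widetilde U_m\subset M^m$ like $U_m$, but allowing the points to coincide. Put
\[
\cA(\xi)=\sum_{i<j}\Gamma(\xi_i,\xi_j)+\sum_i\psi_1(\xi_i),\qquad
\cB(\xi)=I\Big(q-\sum_i\ev(\xi_i)\Big),\qquad F_m=\cA-\cB .
\]
The function $\cB$ is smooth and symmetric on $\widetilde U_m$. Its sublevel sets are compact by Lemma~\ref{A2}(b).

Write $\theta_\xi=\Theta\big(q-\sum_i\ev(\xi_i)\big)$. Let a vector field $X$ on $M$ act on all the points $\xi_i$ at once. Then
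\begin{equation}\label{XAB}
X\cA=\sum_{i<j}\Gamma_X(\xi_i,\xi_j)+\sum_iX\cdot\nabla\psi_1(\xi_i),\qquad
X\cB=-\sum_iX\cdot\nabla\theta_\xi(\xi_i).
\end{equation}
In particular, $X\cA$ is bounded on $U_m$.

\begin{lem}\label{KR}
There is a number $\ell$ with the following properties.
\begin{itemize}
\item[(a)] $d\cB\ne0$ on $\{\cB\ge\ell\}$. On $U_m\cap\{\cB\ge\ell\}$ we have $d\cA\ne\lambda\,d\cB$ for every $\lambda\ge1$.
\item[(b)] The critical points of $F_m$ form a compact subset of $U_m$. So do the critical points of the restriction of $F_m$ to $U_m\cap\{\cB=\ell\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\cB(\xi^k)\to\infty$ and $\xi^k\to\xi\in M^m$. Then $T_k=\|\theta_{\xi^k}\|\to\infty$, and we may assume $\theta_{\xi^k}/T_k\to\vp$. Since $Z(\theta_{\xi^k})=\rho-m$, Lemma~\ref{A2}(c),(d) shows that $\vp\le0$ and that $p=q-\sum_i\ev(\xi_i)$ satisfies \eqref{res}. By non-resonance, $\nabla\vp(\xi_i)\ne0$ for some $i$. For $X=\nabla\vp$, formula \eqref{XAB} gives $X\cB(\xi^k)\to-\infty$, while $X\cA$ stays bounded. This proves (a).

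(b) By (a), both sets lie in the compact set $\{\cB\le\ell\}$, so we only have to exclude collisions. Let $\xi^k\to\xi$ with $d\cA=\lambda_k\,d\cB$ at $\xi^k$, where either $\lambda_k=1$ or $\cB(\xi^k)=\ell$. In the second case take $X=\nabla\theta_\xi$. Then $X\cB(\xi)=-|d\cB(\xi)|^2\ne0$, so $\lambda_k$ is bounded.

Suppose that exactly $j\ge2$ of the points tend to $x_0$. Take the dilation field at $x_0$ from the proof of Lemma~\ref{Poh}, cut off away from the other limit points. Then $X\cB(\xi^k)\to0$, but $X\cA(\xi^k)\to-2n\binom j2$ by \eqref{mean}. This is a contradiction.
\end{proof}

We now fix $\psi_1$ so that every $F_m$ is a Morse function. This is possible by Sard's theorem. Indeed, there is a finite-dimensional space of functions whose differentials at any $m<\rho$ distinct points can be prescribed freely, for example the polynomials of high degree on a Euclidean space containing $M$. By Lemma~\ref{KR}, each $F_m$ then has finitely many critical points. If $U_0$ is a point, we count it as a critical point of index $0$.

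\subsection{The index of a family of bubbling solutions}

Fix $m\ge0$ distinct points $\xi^*=(\xi_1^*,\dots,\xi_m^*)$. Let $a\ge0$ be continuous on $M$, and smooth and positive near these points. Let $\Psi$ be a bounded continuous map from a $\|\cdot\|_*$-neighbourhood of $\delta_{\xi^*}$, in the space of finite measures, to $C^1(M)$. Consider the equation
\begin{equation}\label{eps}
f=\eps\,a\,e^{\Gamma f+\Psi[f]},
\end{equation}
and define a covector field $V=(V_1,\dots,V_m)$ near $\xi^*$ by
\[
V_i(\xi)=d\Big(\log a+\Psi[\delta_\xi]+\sum_{j\ne i}\Gamma(\cdot,\xi_j)\Big)(\xi_i).
\]
For small $r$ put $\cN_r=\{f\in C(M):\|f-\delta_{\xi^*}\|_*<r\}$.

Suppose that the metric, $a$ and $\Psi$ depend continuously on a parameter in $[0,1]$, and that $V(\xi)\ne0$ whenever $\|\delta_\xi-\delta_{\xi^*}\|_*=r$. By Lemma~\ref{bdd}(b) and Remark~\ref{local}, equation \eqref{eps} has no solution on $\partial\cN_r$ for small $\eps$. By Lemma~\ref{bdd}(a), its solutions in $\cN_r$ are bounded when $\eps$ stays away from $0$. So the degree of \eqref{eps} in $\cN_r$ is defined for small $\eps$, and it depends neither on $\eps$ nor on the parameter.

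If $\xi^*$ is the only zero of $V$ in this neighbourhood, we call this degree the \emph{index at} $\xi^*$. If there are finitely many zeros, the degree is the sum of their indices, by Lemma~\ref{bdd}(b) and excision.

\begin{prop}\label{index}
Suppose that $V$ is $C^1$ and has a nondegenerate zero at $\xi^*$. Then the index at $\xi^*$ is $(-1)^m\sgn\det DV(\xi^*)$. For $m=0$ the index is $1$.
\end{prop}

\begin{proof}
For $m=0$, Lemma~\ref{BM} shows that solutions in $\cN_r$ satisfy $\sup f\le C\eps$. Letting $\eps$ decrease to $0$ deforms the equation to $f=0$, so the index is $1$. Now let $m\ge1$.

\smallskip
\emph{Step 1: reduction to Euclidean balls.} Choose small disjoint normal coordinate balls $B_i$ centred at the $\xi^*_i$, and rescale each to the unit ball $B\subset\R^n$. Let $a_0=1-|x|^2$ on each $B_i$, and $a_0=0$ elsewhere. Deform $a$ linearly to $a_0$. At the same time add to $\Psi$ a function that keeps $ae^{\Psi}$ unchanged near the $\xi_i^*$.

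The right side of \eqref{eps} now vanishes outside $\bigcup B_i$. By the reduction property of the degree we may restrict to such functions, which we write as $f=(f_1,\dots,f_m)$. The interaction between different balls is smooth, so we include it in $\Psi$. Next we deform the metric on each ball to the Euclidean one. None of these operations changes $V$ near $\xi^*$. After absorbing constants into $\Psi$, we arrive at
\begin{equation}\label{model}
f_i(x)=\eps\,a_0(x)\exp\Big(-2n\int_B\log|x-y|\,f_i(y)\,dy+\Psi_i[f](x)\Big),\qquad x\in B,
\end{equation}
with $\xi^*=0\in\R^{nm}$.

\smallskip
\emph{Step 2: dependence on $DV$.} For a $C^1$ vector field $Y$ near $0\in\R^{nm}$ put
\[
\Psi_i^Y[f](x)=\big\langle Y_i(z)-\nabla\log a_0(z_i),\,x\big\rangle,\qquad z_i=\int_Bx\,f_i\,dx .
\]
The field associated with $\Psi^Y$ is $Y$. Take $Y(z)=DV(0)z$ and interpolate linearly between $\Psi$ and $\Psi^Y$. The associated fields all have the same derivative at $0$, so the zero stays uniformly isolated. Then move the matrix $DV(0)$ within its component of $GL_{nm}(\R)$. It follows that the index takes one of two values $\iota_+,\iota_-$, according to the sign of $\det DV$, and that these values depend only on $m$ and $n$.

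In coordinates $y_1,\dots,y_{nm}$ consider $Y=(y_1^2-\tau,y_2,\dots,y_{nm})$ with $|\tau|$ small. It has no zero for $\tau<0$, and two nondegenerate zeros of opposite signs for $\tau>0$. Hence $\iota_++\iota_-=0$.

For $\Psi=0$ we have $DV(0)=-2\,\mathrm{Id}$, whose determinant is positive since $n$ is even. In this case \eqref{model} decouples. So $\iota_+=\iota^m$, where $\iota$ is the index for $m=1$ and $\Psi=0$.

\smallskip
\emph{Step 3: computation of $\iota$.} Let $f$ solve \eqref{model} with $m=1$, $\Psi=0$ and any $\eps>0$. Put $\sigma=\int_Bf$. Since $f$ vanishes on $\partial B$, identity \eqref{poh} holds with $X=x$. It reads
\[
n\sigma(1-\sigma)=\int_B\frac{2|x|^2}{1-|x|^2}\,f\,dx .
\]
So $\sigma<1$, and the mass near $\partial B$ is uniformly small. By Lemma~\ref{bdd}(a) and Remark~\ref{local}, the solutions are bounded when $\eps$ lies in a compact subset of $(0,\infty)$. Also $\sigma\ge\eps\,2^{-2n}\int_Ba_0$, so there is no solution for large $\eps$. The total degree is therefore $0$ for every $\eps$.

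As $\eps\to0$, Lemma~\ref{bdd}(b) shows that solutions accumulate only at the measures $0$ and $\delta_0$. Hence $1+\iota=0$.
\end{proof}

\subsection{Localization of the degree}

\begin{prop}\label{reduce}
We have
\[
d=\sum_{0\le m<\rho}\frac{(-1)^m}{m!}\sum_{\xi\in U_m,\ dF_m(\xi)=0}(-1)^{\morse(F_m,\xi)} .
\]
\end{prop}

\begin{proof}
By Proposition~\ref{apriori}, $d$ is the degree of \eqref{hom} with $t=1$ and $R=1/\eps$, for every $\eps>0$. The second equation of \eqref{hom} says that $q-\Pi f\in\cC$ and
\[
\theta=\theta^*(f):=\Theta(q-\Pi f)+\log\eps .
\]
By excision we restrict to the open set where $q-\Pi f\in\cC$. There the second component of the map is $R\big(\Xi(\theta)-\Xi(\theta^*(f))\big)$. Since $\Xi$ is strictly monotone, we can deform this component linearly to $\theta-\theta^*(f)$ without changing the zeros. We can then deform $\theta$ to $\theta^*(f)$ in the first component, again without changing the zeros. So $d$ is the degree of \eqref{eps} with
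\[
a=1,\qquad\Psi[f]=\psi_1+\Theta(q-\Pi f).
\]
For this choice, $V=dF_m$.

By Proposition~\ref{apriori}, $\Theta(q-\Pi f)$ is bounded on the solution set, uniformly as $\eps\to0$. By Lemma~\ref{bdd}(b), for small $\eps$ every solution is close to a measure $\delta_\xi$, where $\xi\in U_m$ is a critical point of $F_m$ for some $m<\rho$. Each such measure comes from $m!$ ordered critical points. Proposition~\ref{index} gives the formula.
\end{proof}

\section{The degree formula}\label{s4}

We first evaluate the inner sum in Proposition~\ref{reduce}. Near collisions $F_m$ tends to $+\infty$, and near $\partial\widetilde U_m$ it tends to $-\infty$. The second kind of end produces a boundary term, and we show that this term is zero.

\begin{lem}\label{PH}
The space $U_m$ has the homotopy type of a finite complex, and
\[
\sum_{dF_m(\xi)=0}(-1)^{\morse(F_m,\xi)}=\chi(U_m).
\]
\end{lem}

\begin{proof}
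We may assume $m\ge1$. Take $\ell$ from Lemma~\ref{KR}, and put $W=U_m\cap\{\cB\le\ell\}$. This is a manifold with boundary $\partial W=U_m\cap\{\cB=\ell\}$. Since $\cB$ is symmetric, $\nabla\cB$ is tangent to every intersection of diagonals in $M^m$. So the flow of $-\nabla\cB/|\nabla\cB|^2$ on $\{\cB\ge\ell\}$ retracts $U_m$ onto $W$ by deformation.

On $W$ the function $F_m$ is proper and bounded below, and all its critical points lie in the interior of $W$. At a critical point of $F_m|_{\partial W}$ we have $d\cA=\lambda\,d\cB$, with $\lambda<1$ by Lemma~\ref{KR}(a). There $\nabla F_m=(\lambda-1)\nabla\cB$ points into $W$. These critical points form a compact set. After a small perturbation of $F_m$ near this set, we may assume that $F_m|_{\partial W}$ is a Morse function and that the gradient still points inwards at its critical points.

We apply Morse theory on manifolds with boundary (see \cite{La}). It gives $W$ the homotopy type of a complex with one cell for each interior critical point, and one cell for each boundary critical point at which the gradient points inwards. The dimension of each cell is the corresponding Morse index. Here every boundary critical point counts, and the alternating count of these points is $\chi(\partial W)$. Therefore
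\[
\chi(U_m)=\chi(W)=\sum_{dF_m(\xi)=0}(-1)^{\morse(F_m,\xi)}+\chi(\partial W).
\]

It remains to prove that $\chi(\partial W)=0$. The level set $S=\{\cB=\ell\}\subset\widetilde U_m$ is a closed manifold of dimension $nm-1$. Every intersection of diagonals is a copy of some $M^j$. It meets $S$ transversally, because $\nabla\cB$ is tangent to it and does not vanish on $S$. So it meets $S$ in a closed manifold of odd dimension $nj-1$, which has Euler characteristic zero.

Now $\partial W$ is the complement of the diagonals in $S$. By inclusion and exclusion, its Euler characteristic with compact supports is zero. Poincar\'e duality modulo $2$ gives $\chi(\partial W)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Compactness is the case $t=R=0$ of Proposition~\ref{apriori}. Formula \eqref{formula} follows from Proposition~\ref{reduce} and Lemma~\ref{PH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
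If $\hat g$ is conformal to $g$ and has constant $Q$-curvature $\bar Q$, then $\Lambda_nq(\vp)=\bar Q\int\vp\,dv_{\hat g}$ for all $\vp\in N$. This gives \eqref{gover}. Conversely, assume \eqref{gover}.

If $\rho=0$, the equation $Pu=-Q$ is solvable by the Fredholm alternative.

If $0<\rho<1$, then \eqref{res} forces $m=0$, and $q(\vp)<0$ for every nonzero $\vp\le0$ in $N$. So $q$ is not resonant, and \eqref{formula} gives $d=1$.

Let $\rho<0$. For $t\in[0,1]$ consider
\[
f=e^{t(\psi_0-Gf)+\theta},\qquad\Pi f=-q .
\]
Solutions have mass $|\rho|$. The kernel of $G$ is bounded below, so $f\le Ce^\theta$. It therefore suffices to bound $\theta$.

Suppose that $T_k=\|\theta_k\|\to\infty$ and $\theta_k/T_k\to\vp$. Take the ball of radius $1/T_k$ about a maximum point of $\theta_k$. On this ball $\theta_k\ge\max\theta_k-C$, and the mean of $Gf_k$ is at most $C\log T_k$. Jensen's inequality gives $|\rho|\ge T_k^{-C}e^{\max\theta_k}$, so $\vp\le0$. Since $f_k\le Ce^{\theta_k}$, we have $f_k\to0$ locally uniformly on $\{\vp<0\}$. Hence $q(\vp)=-\lim\int f_k\vp=0$, which contradicts $-q\in\cC$.

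So the degree does not depend on $t$. At $t=0$, the solutions correspond to the critical points of $\theta\mapsto\int_Me^\theta+q(\theta)$. This function has positive definite Hessian, and it is coercive by the argument of Lemma~\ref{A2}(a). Hence $d=1$, and \eqref{main} has a solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) If $m\ge1$ and $q-\sum_i\ev(x_i)\in\overline\cC$, then $q-\ev(x_1)\in\overline\cC$. So $U_m$ is empty for $m\ge1$, and \eqref{res} can hold only with $m=0$. That is impossible since $q\in\cC$. Thus $q$ is not resonant and $d=1$.

(ii) Here $\widetilde U_m$ is defined by
\[
(\rho-m)\min\vp<q(\vp)-\sum_i\vp(\xi_i)<(\rho-m)\max\vp .
\]
The indicator function of the set of $m$-tuples of distinct points is $\sum_\pi\sgn(\pi)\,\mathbf 1_{\mathrm{Fix}(\pi)}$, where $\pi$ runs over all permutations. In even dimensions, the ordinary and compactly supported Euler characteristics of these manifolds agree. Therefore
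\[
\chi(U_m)=\sum_\pi\sgn(\pi)\,\chi\big(\widetilde U_m\cap\mathrm{Fix}(\pi)\big).
\]

Let $\pi$ have cycles of lengths $l_1,\dots,l_j$. On $\mathrm{Fix}(\pi)\cong M^j$, the function $\sum_i\vp(\xi_i)$ becomes the Morse function $\sum_kl_k\vp(x_k)$. By non-resonance, the two levels that bound $\widetilde U_m$ are regular. They are closed odd-dimensional manifolds. So $\chi(\widetilde U_m\cap\mathrm{Fix}(\pi))$ is the alternating count of the critical points between these levels.

Put $E(t)=\sum_z(-1)^{\morse(\vp,z)}t^{\vp(z)}$. The alternating count of all critical points on $\mathrm{Fix}(\pi)$, graded by critical value, is $\prod_kE(t^{l_k})$. Since $(-1)^m\sgn(\pi)=(-1)^j$, the cycle index formula gives
\[
\sum_m\frac{(-x)^m}{m!}\sum_\pi\sgn(\pi)\prod_kE(t^{l_k})=\exp\Big(-\sum_{l\ge1}\frac{x^lE(t^l)}l\Big).
\]
The right side is the product in the statement. Now apply \eqref{formula}.
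\end{proof}

\section{A conformal class without constant $Q$-curvature}\label{s5}

Let $S$ be a closed surface with Gauss curvature $K$, and let $\Sigma$ be a closed surface of constant curvature $-b$. On $S\times\Sigma$ we have $R_g=2(K-b)$ and $|\mathrm{Ric}|^2=2K^2+2b^2$. For functions $\vp$ on $S$, formula \eqref{four} gives
\begin{equation}\label{prod}
P\vp=\dv\Big(\nabla\Delta\vp+\tfrac23(K+2b)\nabla\vp\Big),\qquad-3Q=\Delta K+K^2+4bK+b^2 .
\end{equation}

These formulas show in passing that a large kernel is compatible with large $\rho$. Take $K=-1$ and a small positive eigenvalue $\lambda$ of $-\Delta$ on $S$, and put $b=(3\lambda+2)/4$. The corresponding eigenfunctions lie in $\ker P$, and $Q$ is a positive constant. Then $\rho$ grows with the genus of $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $b=1$. We take for $S$ the double of a hyperbolic disc, with the edge rounded off. We shall find $\zeta\in\ker P$ such that
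\begin{equation}\label{goal}
\zeta\ge0,\qquad\int Q\zeta>0,\qquad\int Q<0 .
\end{equation}
Both integrals are conformally invariant, so \eqref{goal} forces the $Q$-curvature of every conformal metric to take both signs. The last inequality holds for any metric on $S=S^2$, because
\[
-3\int_SQ=\int_S(K^2+1)+16\pi>0 .
\]

\emph{Step 1: the hyperbolic disc.} Let $\vp_0(t)$ be the radial function on the hyperbolic plane with $\Delta\vp_0=-\frac23\vp_0$ and $\vp_0(0)=-1$. It satisfies
\[
(\vp_0'\sinh t)'=-\tfrac23\vp_0\sinh t ,
\]
and it oscillates because $\frac23>\frac14$. Let $T_0$ be the first positive zero of $\vp_0'$. Then $\vp_0$ increases on $[0,T_0]$, and
\[
\int_0^{T_0}\vp_0\sinh t\,dt=0,\qquad c_0:=\vp_0(T_0)>0,\qquad\vp_0''(T_0)<0 .
\]
On $[0,T_0]$ we have $-\vp_0\le1$. Hence $\vp_0'\le\frac23\tanh\frac t2\le\frac t3$ and $\vp_0\le-1+t^2/6$. So $T_0^2>6$, and in particular $\cosh T_0>\frac32$.

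\smallskip
\emph{Step 2: the metric.} Fix a smooth nondecreasing function $\eta$ which is $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. For $T$ near $T_0$ and small $\delta>0$ put
\[
h(t)=\int_0^t\eta\Big(\frac{T-\tau}\delta\Big)\cosh\tau\,d\tau\quad(0\le t\le T),\qquad h(2T-t)=h(t).
\]
Then $dt^2+h(t)^2d\vartheta^2$ is a smooth metric on $S^2$, with $K=-h''/h$. On $[0,T-\delta]$ we have $h=\sinh t$ and $K=-1$. On the layer $J=[T-\delta,T]$ we have
\[
K=O(1/\delta),\qquad\int_JKh\,dt=\cosh(T-\delta).
\]

\emph{Step 3: an element of the kernel.} By \eqref{prod}, a function $\vp(t)$ satisfies $P\vp=0$ if, with $v=\Delta\vp$,
\begin{equation}\label{ode}
(h\vp')'=hv,\qquad v'=-\tfrac23(K+2)\vp' .
\end{equation}
Take the solution that equals $(\vp_0,-\frac23\vp_0)$ on $[0,T-\delta]$, and continue it across $J$. Since $\int_J|K|\,dt\le C$, Gronwall's inequality bounds $\vp'$ and $v$ on $J$. Hence $\vp'(T)=\vp_0'(T)+O(\delta)$, uniformly for $T$ near $T_0$.

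The function $\vp_0'$ changes sign at $T_0$, and $\vp'(T)$ depends continuously on $T$. So for small $\delta$ we can choose $T=T_\delta$ with $\vp'(T)=0$, and $T_\delta\to T_0$ as $\delta\to0$. By the symmetry of \eqref{ode} about $t=T$, the even extension of $\vp$ is a smooth element of $\ker P$.

On $J$ we now have $\vp'=O(\delta)$. Hence $v'=O(1)$ there, and $v=-\frac23c_0+o(1)<0$. So $h\vp'$ decreases to $0$ on $J$, and $\vp'>0$ on $[T-\delta,T)$. In particular $\vp_0'(T-\delta)>0$, which forces $T-\delta<T_0$. Thus $\vp$ increases on $[0,T]$, and
\[
\zeta=\vp(T)-\vp\ge0,\qquad\zeta\in\ker P,\qquad\zeta=O(\delta^2)\ \text{ on }J .
\]

\emph{Step 4: the sign of $\int Q\zeta$.} We have $\int_S\zeta\Delta K=-\int_SKv$. So \eqref{prod} and the symmetry give
\[
-\frac3{4\pi}\int_SQ\zeta=\int_0^T\big(-Kv+(K^2+4K+1)\zeta\big)h\,dt .
\]
On $[0,T-\delta]$ the integrand is $(v-2\zeta)\sinh t$. By Step 1, this part tends to $-2c_0(\cosh T_0-1)$. On $J$, the term $-Kv$ contributes $\frac23c_0\cosh T_0+o(1)$, and the other terms contribute $O(\delta)$. Hence
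\[
\lim_{\delta\to0}\Big(-\frac3{4\pi}\int_SQ\zeta\Big)=c_0\Big(2-\frac43\cosh T_0\Big)<0 .
\]
This proves \eqref{goal} for small $\delta$.
\end{proof}

\appendix
\section{Auxiliary facts}

\begin{lem}\label{A1}
The kernel of $G$ is $\Gamma+H$, where $y\mapsto H(\cdot,y)$ is continuous from $M$ to $C^1(M)$.
\end{lem}

\begin{proof}
On $\R^n$ we have $(-\Delta)^{n/2}(-2n\log|x|)=n\Lambda_n\delta_0$. In normal coordinates at $y$, the difference between $P$ and the Euclidean operator $(-\Delta)^{n/2}$ has coefficients that are $O(|x|^2)$ in order $n$, $O(|x|)$ in order $n-1$, and bounded in lower orders. Hence
\[
(n\Lambda_n)^{-1}P\,\Gamma(\cdot,y)=\delta_y+k_y,\qquad|k_y|\le C\,d(\cdot,y)^{2-n}.
\]
Fix an exponent $\nu$ with $\frac n{n-1}<\nu<\frac n{n-2}$. The map $y\mapsto k_y$ is continuous into $L^\nu$. Applying $G$ gives $H(\cdot,y)=-Gk_y-\Pi\,\Gamma(\cdot,y)$. By elliptic regularity this is continuous into $W^{n,\nu}\subset C^1$.
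\end{proof}

The next facts are standard in the theory of exponential families \cite{BN}.

\begin{lem}\label{A2}
\begin{itemize}
\item[(a)] $\Xi:N\to\cC$ is a strictly monotone diffeomorphism, with inverse $\nabla I$.
\item[(b)] $I(p)\to+\infty$ as $p$ tends to a point of $\partial\cC\setminus\{0\}$.
\item[(c)] If $T=\|\theta\|\ge2$, then $\int_Me^\theta$ and $Z(\theta)$ are both at least $T^{-C}e^{\max\theta}$.
\item[(d)] Let $T_k\to\infty$, $\theta_k/T_k\to\vp\le0$ and $t_k\in[0,1]$. If $t_k\Xi(\theta_k)\to p$, then $p\in\overline\cC$ and $p(\vp)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $\max_{y\in D}y(\theta)=\max_M\theta$.

(a) Since $D$ spans $N^*$, the Hessian of $Z$ is positive definite and $\Xi$ takes values in $\cC$. Let $p\in\cC$, and consider the convex function $Z-p$ along a ray $\R_+\vp$. If $\max\vp>0$, then $Z$ grows exponentially. Otherwise $p(\vp)<0$. In both cases $Z-p\to+\infty$. So $Z-p$ is coercive, and $\Xi(\theta)=p$ has exactly one solution. The rest is Legendre duality.

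(b) Let $p_0\in\partial\cC\setminus\{0\}$. Then $p_0(1)>0$, and $p_0(\vp)=0$ for some nonconstant $\vp\le0$ in $N$. The set $\{y\in D:y(\vp)=0\}$ is null, so $Z(t\vp)\to0$ as $t\to\infty$. Testing the supremum with $\theta=\alpha+t\vp$ gives $I(p_0)\ge\alpha\,p_0(1)$ for every constant $\alpha$. So $I(p_0)=+\infty$, and $I$ is lower semicontinuous.

(c) The function $\theta$ is $CT$-Lipschitz on $M$ and on $D$. Integrate over a ball of radius $1/T$ about a maximum point.

(d) The measures $t_ke^{y(\theta_k)}dy$ have bounded mass, and they tend to zero on each set $\{y(\vp)\le-c\}$.
\end{proof}

\begin{lem}\label{A3}
For $\rho>0$ with $\rho\notin\N$, the resonant functionals form a closed null subset of $\{q\in N^*:q(1)=\rho\}$.
\end{lem}

\begin{proof}
Closedness follows by normalizing $\|\vp\|=1$ in \eqref{res} and passing to subsequences.

In \eqref{res} we have $p(1)=\rho-m>0$. So $\max\vp=0$, and $\vp$ is not constant. By Carath\'eodory's theorem, $p=\sum_{j=1}^ks_j^2\,\ev(y_j)$ with $k=\dim N$ and $|s|^2=\rho-m$. Moreover $\vp(y_j)=0$, and hence $d\vp(y_j)=0$, whenever $s_j\ne0$. Consider the smooth map
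\[
(x,y,s)\longmapsto\sum_{i=1}^m\ev(x_i)+\sum_{j=1}^ks_j^2\,\ev(y_j)
\]
from $M^m\times M^k\times\{|s|^2=\rho-m\}$ to the hyperplane. At our point, $\vp$ annihilates the image of its differential. So $q$ is a critical value of one of finitely many smooth maps, and Sard's theorem applies.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AHW} M. Ahmedou, Z. Hu and H. Wang, A degree-counting formula for a Keller--Segel equation on a surface with boundary, arXiv preprint, June 2025.
\bibitem{AN} M. Ahmedou and C. B. Ndiaye, Morse theory and the resonant $Q$-curvature problem, arXiv preprint, 2014.
\bibitem{BN} O. Barndorff-Nielsen, \emph{Information and Exponential Families in Statistical Theory}, Wiley, 1978.
\bibitem{Bra} T. Branson, Sharp inequalities, the functional determinant, and the complementary series, Trans. Amer. Math. Soc. 347 (1995).
\bibitem{Bre} S. Brendle, Global existence and convergence for a higher order flow in conformal geometry, Ann. of Math. 158 (2003).
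\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991).
\bibitem{CGJP} Y. Canzani, A. R. Gover, D. Jakobson and R. Ponge, Conformal invariants from nodal sets. I. Negative eigenvalues and curvature prescription, Int. Math. Res. Not. (2014).
\bibitem{CY} S.-Y. A. Chang and P. C. Yang, Extremal metrics of zeta function determinants on 4-manifolds, Ann. of Math. 142 (1995).
\bibitem{CL} C.-C. Chen and C.-S. Lin, Topological degree for a mean field equation on Riemann surfaces, Comm. Pure Appl. Math. 56 (2003).
\bibitem{DM} Z. Djadli and A. Malchiodi, Existence of conformal metrics with constant $Q$-curvature, Ann. of Math. 168 (2008).
\bibitem{DR} O. Druet and F. Robert, Bubbling phenomena for fourth-order four-dimensional PDEs with exponential growth, Proc. Amer. Math. Soc. 134 (2006).
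\bibitem{ES} M. Eastwood and M. Singer, The Fr\"ohlicher spectral sequence on a twistor space, J. Differential Geom. 38 (1993).
\bibitem{Go} A. R. Gover, $Q$ curvature prescription; forbidden functions and the GJMS null space, Proc. Amer. Math. Soc. 138 (2010).
\bibitem{GJMS} C. R. Graham, R. Jenne, L. Mason and G. Sparling, Conformally invariant powers of the Laplacian. I. Existence, J. London Math. Soc. 46 (1992).
\bibitem{GZ} C. R. Graham and M. Zworski, Scattering matrix in conformal geometry, Invent. Math. 152 (2003).
\bibitem{HWZ} Z. Hu, H. Wang and L. Zhang, Degree formulas for singular Toda systems of Keller--Segel type on Riemann surfaces with boundary, arXiv:2612.00743.
\bibitem{La} F. Laudenbach, A Morse complex on manifolds with boundary, Geom. Dedicata 153 (2011).
\bibitem{Li} Y. Y. Li, Harnack type inequality: the method of moving planes, Comm. Math. Phys. 200 (1999).
\bibitem{Ma1} A. Malchiodi, Compactness of solutions to some geometric fourth-order equations, J. Reine Angew. Math. 594 (2006).
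\bibitem{Ma2} A. Malchiodi, Morse theory and a scalar field equation on compact surfaces, Adv. Differential Equations 13 (2008).
\bibitem{Nd} C. B. Ndiaye, Constant $Q$-curvature metrics in arbitrary dimension, J. Funct. Anal. 251 (2007).
\bibitem{SS} T. Senba and T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, Adv. Differential Equations 6 (2001).
\end{thebibliography}

\end{document}
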